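\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\Gamma}
\newcommand{\pr}{\partial}
\newcommand{\wi}{\widetilde}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{Main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Complexity of singular cycles]
{On the Morse complexity of homology classes represented by singular manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morse complexity of a homology class counts the handles of a manifold
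representing it. Manin, Tshishiku and Weinberger proved that in even degrees
$d\geq 6$ this complexity, and also the number of cells of a representing
pseudomanifold, becomes bounded when two-dimensional singularities are allowed.
They left the degree $4$ open.

We settle this case. If a complex $X$ has one vertex, $r$ edges and $q$ two-cells,
then every class in $H_4(X,\Z)$ is represented by a pseudomanifold of complexity
at most $2r+q+2$, whose singularities lie on a bouquet of circles. We show that
one-dimensional singularities suffice in all higher even degrees as well, for
classes represented by manifolds, and that isolated singularities do not suffice.
We also prove that the higher signatures of a $4$-dimensional bordism class of a
finite complex determine its Morse complexity up to a bounded error.
\end{abstract}
\maketitle

\section*{Introduction and the statement of the result}

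For a compact smooth manifold $W$ let $\MM(W)$ be the least number of handles in
a handle decomposition of $W$. For a compact polyhedron $P$ let $c(P)$ be the
least number of cells of a CW complex homotopy equivalent to $P$. Homology has
integer coefficients unless others are indicated.

Let $\alpha\in H_d(X)$. M.~Gromov \cite[\S 8$\frac12$]{Gr} proposed to study how
the least number of handles of a closed manifold representing $k\alpha$ grows
with $k$. Using twisted signatures, he found classes of even degree for which the
growth is linear. The subject was taken up by F.~Manin, B.~Tshishiku and
S.~Weinberger \cite{MTW}. They proved that there is no growth in odd degrees. For
even $d\geq 6$ they proved that the growth disappears if the representing cycle
may have a two-dimensional singular set. In particular, all the classes of degree
$d$ of a finite complex are represented by pseudomanifolds $P$ with $c(P)$
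bounded. For $d=2$ this is false. Their argument rests on Quinn's theory of open
books \cite{Qu}, which does not apply in dimension $4$, and the following question
remained open (\cite{MTW}, Introduction and \S 2.5):

\medskip
{\it Let $X$ be a finite complex. Can all the classes in $H_4(X)$ be represented
by pseudomanifolds with a bounded number of cells? Can one bound both the number
of cells of the singular set and the number of handles of its complement?}
\medskip

We answer both parts affirmatively, and we find the smallest dimension of the
singular set for which such a bound holds in general. Let $P$ be an oriented
pseudomanifold whose singularities lie in a subpolyhedron $S$, and let $W$ be the
exterior of $S$ (precise definitions are in \S 1). Among all the maps $P\to X$
representing $\alpha$, with $\dim S\leq s$, denote by $\CC_s(\alpha)$ the minimum
of $c(P)$, and by $\MM_s(\alpha)$ the minimum of $c(S)+\MM(W)$. One always has
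$\CC_s(\alpha)\leq\MM_s(\alpha)$.

\begin{Main}
Let $X$ be a connected CW complex.
\begin{enumerate}
\item If $X$ has one vertex, $r$ one-cells and $q$ two-cells, then for every
$\alpha\in H_4(X)$
$$\CC_1(\alpha)\leq\MM_1(\alpha)\leq 2r+q+2.$$
\item If $m\geq 3$ and the $m$-skeleton of $X$ is finite, then there is a number
$a$ such that $\MM_1(\alpha)\leq a$ for every $\alpha\in H_{2m}(X)$ which is
represented by a closed oriented smooth manifold.
\item If $X$ is a product of $m$ closed oriented surfaces of genus $\geq 2$, then
for every $k\geq 1$
$$\MM_0(k[X])\geq\CC_0(k[X])\geq k\,|\chi(X)|,$$
and $\MM_0(k[X])/k\to|\chi(X)|$ as $k\to\infty$.
\end{enumerate}
\end{Main}

{\it Remarks:\quad}
1) In the point (1) the set $S$ is a bouquet of $r$ circles, and $W$ has one
$0$-handle, $r$ one-handles and at most $q$ two-handles. There is no condition on
the cells of $X$ of dimension $\geq 3$. Thus the result applies to $H_4(G)$ for
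every finitely presented group $G$, even if $H_4(G)$ is not finitely generated.

2) The point (2) lowers the dimension of the singular set in the theorem of
\cite{MTW} from two to one. By the point (3) it cannot be lowered further. For
nonsingular cycles the lower estimate in (3) is the argument of Lusztig and Gromov
\cite{Lu, Gr}; we check that it tolerates isolated singular points.

3) The dimension $4$ is exceptional in one more result of \cite{MTW}. For
$d\neq 4$ the classes in $\Omega_d(X)$ with vanishing higher signatures have
bounded Morse complexity. For $d=4$ only the estimate $O(\log^2k)$ for the $k$-th
multiple of such a class is obtained there (\cite{MTW}, \S 2.2). In \S 5 we
replace this estimate by a constant.

\medskip
Here is the plan of the proof. In \S 1 we reduce the upper estimates to the
construction of a manifold with few handles whose boundary is mapped to the
$1$-skeleton of $X$. For the degree $4$ this is done in \S 2. Modulo the
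$2$-skeleton, every class is represented by one and the same $1$-handlebody. The
centre of a $2$-cell of $X$ pulls back to a link in the boundary of this
handlebody. We turn the link into a knot, and remove the knot by attaching a
$2$-handle. The knots become complicated as the class grows, but their number
stays bounded. In higher degrees (\S 3) surgery gives a representative in which
all but a bounded number of the handles are trivially attached handles of the
middle index. We attach these immediately after the $1$-handles, and collapse the
resulting submanifold to a graph. The proof is completed in \S 4.

\section{Singular cycles and their complexity}

\begin{defi}
A {\it singular $d$-cycle} is a triple $(W,S,\psi)$, where $W$ is a compact
oriented smooth $d$-manifold, $S$ is a compact polyhedron of dimension
$\leq d-2$, and $\psi:\pr W\to S$ is a surjection which is piecewise linear for
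some smooth triangulation of $W$. Its {\it underlying space} is
$P=W\cup_{\pr W}\Cyl(\psi)$, where $\Cyl(\psi)$ is the mapping cylinder.
\end{defi}

Closed manifolds correspond to $S=\varnothing$. The mapping cylinder of a
simplicial map can be triangulated with both ends as subcomplexes (see \cite{Co}).
The complement $P\setminus S$ is a dense oriented manifold, and $S$ has
codimension $\geq 2$. Hence $P$ is an oriented pseudomanifold. Its fundamental
class corresponds to $[W,\pr W]$ under the isomorphisms
$H_d(P)\approx H_d(P,S)\approx H_d(W,\pr W)$. Conversely, every oriented
$4$-dimensional pseudomanifold is of this form: remove a regular neighbourhood of
the singular set, and smooth the remaining PL $4$-manifold.

A map $f:P\to X$ {\it represents} the class $f_*[P]$. The numbers $\CC_s(\alpha)$
and $\MM_s(\alpha)$ of the Introduction are the minima of $c(P)$ and of
$c(S)+\MM(W)$ over the singular cycles with $\dim S\leq s$ representing $\alpha$.
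Disjoint union shows that both are subadditive in $\alpha$.

A handle decomposition of $W$, read backwards, builds $W$ from a collar of $\pr W$
with the same number of handles. So, up to homotopy, $P$ is obtained from $S$ by
attaching $\MM(W)$ cells. This gives $\CC_s\leq\MM_s$.

\begin{lemm}\label{reduction}
Let the $1$-skeleton $\G$ of $X$ be a bouquet of $r$ circles, and let
$\alpha\in H_d(X)$, $d\geq 3$. Let $W$ be a compact oriented smooth $d$-manifold
with $\pr W\neq\varnothing$, and let $f:(W,\pr W)\to(X,\G)$ represent the image of
$\alpha$ in $H_d(X,\G)$. Then $\MM_1(\alpha)\leq\MM(W)+r+1$.
\end{lemm}

\begin{proof}
After a homotopy of $f$ the map $\psi=f|\pr W$ is piecewise linear and onto $\G$.
(To make it onto, drag the centre of a small ball of $\pr W$ along a path which
covers $\G$.) Then $(W,\G,\psi)$ is a singular cycle, and $f$ extends to its
underlying space $P$ by the projection $\Cyl(\psi)\to\G$. The classes $f_*[P]$ and
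$\alpha$ have the same image in $H_d(X,\G)$. They are equal because $H_d(\G)=0$.
\end{proof}

\section{Classes of degree four and handlebodies}

In this section $X$ has one vertex $x_0$, its $1$-skeleton $\G$ consists of the
loops $g_1,\dots,g_r$, and its $2$-skeleton $K$ has $q$ two-cells. Set
$\pi=\pi_1(X)=\pi_1(K)$. Let $V$ be the oriented $4$-manifold obtained from the
ball $B^4$ by attaching $r$ one-handles.

\begin{prop}\label{handlebody}
Every class $\beta\in H_4(X,K)$ is represented by a map $f:(V,\pr V)\to(X,K)$. One
can choose $f$ so that it maps some bouquet of circles $\G'\subset\pr V$ to $\G$
by a homotopy equivalence.
\end{prop}

\begin{proof}
Let $C_*=C_*(\wi X,\wi K)$ be the cellular chain complex of the pair of universal
covers. We have $C_i=0$ for $i\leq 2$, and the relative Hurewicz theorem gives
$$\pi_3(X^{(3)},K)=C_3,\qquad \pi_3(X,K)=C_3/\pr C_4 .$$
We shall also use the fact that
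\begin{equation}\label{onto}
\pi_4(X,K)\to H_4(\wi X,\wi K)\quad\text{is surjective.}
\end{equation}
Indeed, the pair $(\wi X,\wi K)$ is $2$-connected and $\wi K$ is simply connected,
so $\pi_4(\wi X,\wi K)$ maps onto $\pi_4(\wi X/\wi K)$ (\cite{Ha}, Prop.~4.28).
The space $\wi X/\wi K$ is $2$-connected, so its Hurewicz homomorphism is onto in
degree $4$.

Lift a cellular cycle representing $\beta$ to a chain $z\in C_4$. Then
$\pr z\in IC_3$, where $I\subset\Z\pi$ is the augmentation ideal. The elements
$g_j-1$ generate $I$ as a right ideal. Therefore
\begin{equation}\label{boundary}
\pr z=\sum_{j=1}^r(g_j-1)b_j\qquad\text{with } b_j\in C_3 .
\end{equation}

Represent $b_j$ by a map $\varphi_j:(B^3,S^2,*)\to(X^{(3)},K,x_0)$. Map the $j$-th
handle $[0,1]\times B^3$ of $V$ to $X^{(3)}$ by a homotopy of maps
$(B^3,S^2)\to(X^{(3)},K)$ which ends at $\varphi_j$, and during which $*$ runs
along $g_j$. The two ends of the handle then represent $g_jb_j$ and $b_j$. Join
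the base points of the $2r$ attaching balls to a point of $\pr B^4$ by arcs with
disjoint interiors lying outside these balls, and send the arcs to $x_0$. Together
with the segments $[0,1]\times\{*\}$ they form the bouquet $\G'$.

A regular neighbourhood in $\pr B^4$ of the union of the balls and the arcs is a
$3$-ball $D$. Extend the map over $D$ by a retraction which takes the complement
of the attaching balls to the arcs and the boundary spheres. The two ends of a
handle receive opposite orientations from $\pr B^4$. Hence the resulting map
$(D,\pr D)\to(X,K)$ represents $\pm\sum(g_j-1)b_j$, which is zero in $\pi_3(X,K)$
by (\ref{boundary}). So the map extends over $B^4$ in such a way that
$\pr B^4\setminus D$ goes to $K$. We obtain $f_0:(V,\pr V)\to(X,K)$, and we may
assume that its image lies in $X^{(4)}$.

The pair $(V,\pr V)$ has $r$ three-cells $\{1\}\times B^3$ and one $4$-cell. With
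suitable orientations, a lift of $f_0$ takes the $4$-cell to a chain $z_0\in C_4$
with $\pr z_0=\sum(g_j-1)b_j$. Thus $z-z_0$ is a cycle of $C_*$. By (\ref{onto})
the class $\beta-(f_0)_*[V,\pr V]$ is represented by a map $(B^4,S^3)\to(X,K)$.
The boundary connected sum of this map with $f_0$, formed away from $\G'$, is the
required map $f$.
\end{proof}

Identify each open $2$-cell $e$ of $K$ with $\R^2$, and denote its origin by
$0_e$. Let $K^\circ$ be the complement in $K$ of the points $0_e$. It deformation
retracts onto $\G$. We call a map $\psi:\pr V\to K$ {\it transverse} if, for every
$e$, it is smooth near $\psi^{-1}(0_e)$ and has $0_e$ as a regular value. In this
case $\psi^{-1}(0_e)$ is an oriented link. For a small disc $D_e$ centred at $0_e$
the set $\psi^{-1}(D_e)$ is a disjoint union of tubes $S^1\times D_e$, on which
$\psi$ is the projection.

The proof of the next lemma is a codimension two form of Stallings' method of
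binding ties \cite{St}.

\begin{lemm}\label{ties}
Let $f$ be as in Proposition \ref{handlebody}. Then $f|\pr V:\pr V\to K$ is
homotopic to a transverse map $\psi$ such that each link $\psi^{-1}(0_e)$ has at
most one component.
\end{lemm}

\begin{proof}
Start with any transverse map $\psi$ homotopic to $f|\pr V$ relative to $\G'$.
Suppose that $\psi^{-1}(0_e)$ has two distinct components $c_1,c_2$. We shall
replace them by one component, without changing the other components or the map on
$\G'$. The lemma then follows by induction.

Let $Y$ be the complement in $\pr V$ of the interiors of all the tubes. It is
connected and contains $\G'$, so $\psi_*:\pi_1(Y)\to\pi_1(K^\circ)$ is onto. Let
$T_1,T_2$ be the tubes around $c_1,c_2$. Choose $y_i\in\pr T_i$ with
$\psi(y_1)=\psi(y_2)$. A path from $y_1$ to $y_2$ in $Y$ is mapped to a loop in
$K^\circ$. Composing the path with a suitable loop in $Y$, we make its image
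null-homotopic in $K^\circ$. By general position the path may be taken to be a
properly embedded arc $\gamma\subset Y$ disjoint from $\G'$. Deform
$\psi|Y:Y\to K^\circ$, relative to $\pr Y\cup\G'$, until it is constant on
$\gamma$. Now a thin regular neighbourhood $H$ of $T_1\cup\gamma\cup T_2$ is mapped
into $e=\R^2$, and the zero set of $\psi|H$ is $c_1\cup c_2$.

Choose a knot $c\subset\Int H$ homologous in $H$ to $c_1+c_2$, and let $E$ be the
complement in $H$ of an open tube around $c$. Let $\theta\in H^1(\pr H)$ be the
class of the map $\psi/|\psi|:\pr H\to S^1$. Its coboundary
$\delta\theta\in H^2(H,\pr H)$ is Poincar\'e dual to $[c_1]+[c_2]=[c]$. So it is
the image of the Thom class $u\in H^2(H,E)$ of $c$. Consider the exact sequence
$$H^1(E,\pr H)\to H^2(H,E)\to H^2(H,\pr H)\to H^2(E,\pr H).$$
The image of $\delta\theta$ in the last group vanishes, so $\theta$ extends to a
class $\theta'\in H^1(E)$. The element $\delta\theta'-u$ of $H^2(H,E)$ goes to
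zero in $H^2(H,\pr H)$. Correcting $\theta'$ by a class from $H^1(E,\pr H)$, we
obtain $\delta\theta'=u$.

This means that $\psi|\pr H$ extends to a map $E\to\R^2\setminus\{0\}$ having
degree one on the meridian of $c$. On the boundary of the tube around $c$ this map
is homotopic to the normal angular coordinate of some framing of $c$. Hence
$\psi|\pr H$ extends to a map $\psi':H\to\R^2$ which vanishes transversely and
exactly on $c$. The linear homotopy joins $\psi|H$ to $\psi'$ relative to $\pr H$.
\end{proof}

\begin{prop}\label{four}
Every class in $H_4(X,\G)$ is represented by a map $(W,\pr W)\to(X,\G)$, where $W$
is obtained from $V$ by attaching at most $q$ two-handles.
\end{prop}

\begin{proof}
Represent the image $\beta\in H_4(X,K)$ of the given class by a map $f$ as in
Proposition \ref{handlebody}. By the homotopy extension property we may assume
that $f|\pr V$ is the map $\psi$ of Lemma \ref{ties}. For every $e$ with
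$\psi^{-1}(0_e)\neq\varnothing$ attach to $V$ the handle $B^2\times D_e$ along the
tube $\psi^{-1}(D_e)=S^1\times D_e$, and extend $f$ over this handle by the
projection to $D_e$. Call the resulting manifold $W$.

The new handles are mapped into $K$, so $f:(W,\pr W)\to(X,K)$ still represents
$\beta$. Moreover $f(\pr W)\subset K^\circ$, and after a further homotopy
$f(\pr W)\subset\G$. It remains to note that $H_4(X,\G)\to H_4(X,K)$ is injective,
since $H_4(K,\G)=0$.
\end{proof}

\section{Handles of the middle index}

Throughout this section $m\geq 3$. We use three standard facts from \cite{W1}
(Chapters 1, 2 and 4 respectively).

\begin{itemize}
\item[(A)] Let $X$ be connected, with finite $m$-skeleton. Every class in
$\Omega_{2m}(X)$ has a representative $f:M\to X$ such that $f$ and the stable
normal bundle define an $m$-connected map $M\to X\times BSO$.
\item[(B)] Let a finite complex of finitely generated free $\Z\pi$-modules have no
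homology in degrees $<m$, and no cohomology, with any coefficients, in degrees
$>m$. Then its only homology module is $H_m$, and $H_m$ is finitely generated and
stably free.
\item[(C)] Let $\pr_0E$ be a boundary component of a compact connected
$2m$-manifold $E$, such that $\pi_1(\pr_0E)\to\pi_1(E)$ is onto. Then for $j\leq m$
every map $(B^j,S^{j-1})\to(E,\pr_0E)$ is homotopic, as a map of pairs, to a smooth
embedding. (For $j<m$ this is general position.)
\end{itemize}

The next lemma is proved by the method of Wall's embedding theorem for thickenings
\cite{W2}. We give the argument because our cells are not attached in the order of
their dimensions.

\begin{lemm}\label{order}
Let $N$ be a compact connected $2m$-manifold with connected boundary, such that
$\pi_1(\pr N)\to\pi_1(N)$ is an isomorphism. Let $K$ be a finite complex of
dimension $\leq m$ whose $1$-skeleton $\G$ is a bouquet of circles, and let
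$\varphi:K\to N$ be a simple homotopy equivalence. Let $K'\supset\G$ be a
subcomplex of $K$. Then there is a compact submanifold $A\subset\Int N$ of
codimension zero such that:
\begin{enumerate}
\item $\varphi|K'$ is homotopic to a homotopy equivalence $K'\to A$;
\item $N$ is obtained from $A$ by attaching one handle for each cell of
$K\setminus K'$, and a collar.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose subcomplexes $\G=K_0\subset K_1\subset\dots\subset K_n=K$, each obtained
from the preceding one by adding a cell, and such that $K'$ is one of them. We
construct submanifolds $U_0\subset\dots\subset U_n$ of $\Int N$, each obtained
from the preceding one by adding a handle of index $\leq m$. At the same time we
deform $\varphi$ so that it restricts to simple homotopy equivalences
$K_i\to U_i$. To begin, make $\varphi|\G$ an embedding and let $U_0$ be a regular
neighbourhood of its image.

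Suppose that $U=U_i$ has been constructed, and set $E=N\setminus\Int U$. Starting
from $\pr U$, the manifold $U$ is built of handles of index $\geq m$. So
$(U,\pr U)$ is $(m-1)$-connected, $\pi_1(\pr U)=\pi_1(U)$ and $\pi_1(E)=\pi_1(N)$.
Since $U\supset\varphi(\G)$, the pair $(E,\pr U)$ is $1$-connected. By homotopy
excision (\cite{Ha}, Th.~4.23) the map $\pi_j(E,\pr U)\to\pi_j(N,U)$ is onto for
$j\leq m$. Together with (C) this shows that the element of $\pi_j(N,U)$ defined by
the next cell is represented by a disc embedded in $(E,\pr U)$. Add to $U$ a handle
with this disc as its core. We obtain $U_{i+1}$, and $\varphi$ deforms relative to
$K_i$ to a map restricting to a simple homotopy equivalence $K_{i+1}\to U_{i+1}$.

At the end the inclusion $U_n\subset N$ is a simple homotopy equivalence. Both ends
of the cobordism $N\setminus\Int U_n$ induce isomorphisms of $\pi_1$. By excision
and duality it is an $h$-cobordism with zero torsion. Its dimension is at least
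$6$, so it is a product. Take for $A$ the manifold $U_i$ with $K_i=K'$.
\end{proof}

\begin{prop}\label{high}
Let $X$ have one vertex and finite $m$-skeleton, and let $\G$ be its $1$-skeleton.
There is a number $b$ with the following property. Every class in $\Omega_{2m}(X)$
has a representative $f:M\to X$ containing a compact submanifold $A$ of codimension
zero, such that $\pr A\neq\varnothing$, $f(A)\subset\G$ and
$\MM(M\setminus\Int A)\leq b$.
\end{prop}

\begin{proof}
Choose a CW model of $BSO$ with finite skeleta, one vertex and no $1$-cells. Set
$B=X\times BSO$ and $\pi=\pi_1(B)$. Let $L$ be the $(m-1)$-skeleton of $B$; its
$1$-skeleton is $\G$. Let $l$ be the number of cells of $L$, and $q$ the number of
$m$-cells of $B$. Fix a finite simplicial complex $L'$ of dimension $\leq m-1$
homotopy equivalent to $L$, and let $t$ be the number of its simplices. We show
that $b=l+q+t$ has the stated property.

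Choose $M$ as in (A). The inclusion $L\subset B$ lifts, up to homotopy, to an
$(m-1)$-connected map $L\to M$. By general position the corresponding map $L'\to M$
may be taken to be an embedding. Let $T$ be a smooth regular neighbourhood of its
image, and set $N=M\setminus\Int T$. Then $T$ has a decomposition with $t$ handles
of index $\leq m-1$. The pair $(M,T)$ is $(m-1)$-connected, the pair $(M,N)$ is
$m$-connected, and $\pi_1(\pr N)=\pi_1(N)=\pi$. Consequently $N\to B$ is
$m$-connected, and $L\subset B$ lifts to an $(m-1)$-connected map $L\to N$. We
regard the latter as an inclusion by means of its mapping cylinder.

For $i>m$ and any local coefficients,
$$H^i(N,L)\approx H^i(N)\approx H_{2m-i}(N,\pr N)\approx H_{2m-i}(M,T)=0 .$$
By (B) the module $F=\pi_m(N,L)=H_m(\wi N,\wi L)$ is finitely generated and stably
free. We may replace $M$ by its connected sum with $S^m\times S^m$, formed inside
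$N$, with both spheres null-homotopic in $B$. This preserves the bordism class and
adds to $F$ a free summand of rank two. After several such sums $F$ is free, and
attaching $m$-cells to $L$ along a basis of $F$ gives a homotopy equivalence to
$N$. After further sums its Whitehead torsion can be cancelled by a change of
basis. Fix a basis for which the equivalence is simple.

The homomorphism $\rho:F\to\pi_m(B,L)$ is onto, since $N\to B$ is $m$-connected.
Its target is generated by the $q$ cells of dimension $m$. Take $q$ more connected
sums and select $q$ of the new basis elements; they lie in the kernel of $\rho$.
Add to them linear combinations of the old basis elements so that their images
generate $\pi_m(B,L)$. Then subtract combinations of these $q$ elements from all
the other basis elements, so as to bring the latter into the kernel of $\rho$.
These are elementary changes of basis, so the torsion remains zero.

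Let $x\in F$ and $\rho(x)=0$. The boundary of $x$ in $\pi_{m-1}(L)$ vanishes, so
$x$ comes from some $y\in\pi_m(N)$. The image of $y$ in $\pi_m(B)$ comes from
$\pi_m(L)$. Subtracting from $y$ an element of $\pi_m(L)$, we make this image zero.
We have therefore obtained a simple homotopy equivalence
$$\varphi:K=(L\cup e^m_1\cup\dots\cup e^m_q)\vee S^m\vee\dots\vee S^m\to N,$$
such that $f\circ\varphi$ is null-homotopic on each of the displayed spheres, and
is homotopic to the inclusion on $\G$.

Apply Lemma \ref{order} to $K'=\G\vee S^m\vee\dots\vee S^m$. The restriction of $f$
to the resulting submanifold $A$ is homotopic to a map into $\G$, and we deform $f$
accordingly. Starting from $\pr A$, the manifold $M\setminus\Int A$ is built of at
most $l+q$ handles lying in $N$ and the $t$ handles of $T$.
\end{proof}

\section{Proof of the main theorem}

To prove (1), apply Proposition \ref{four} to the image of $\alpha$ in $H_4(X,\G)$.
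We get a manifold $W$ with $\pr W\neq\varnothing$ and $\MM(W)\leq 1+r+q$. Lemma
\ref{reduction} gives $\MM_1(\alpha)\leq 2r+q+2$.

To prove (2), collapse a maximal tree of $X$, so that the $1$-skeleton $\G$ becomes
a bouquet of $r$ circles. Apply Proposition \ref{high} to a bordism class with
fundamental class $\alpha$, and set $W=M\setminus\Int A$. Since $f(A)\subset\G$,
the map $f:(W,\pr W)\to(X,\G)$ represents the image of $\alpha$. Lemma
\ref{reduction} gives $\MM_1(\alpha)\leq b+r+1$.

For (3) we need twisted signatures. Let $E$ be a flat complex vector bundle with a
parallel nondegenerate hermitian form, over a compact oriented $2m$-manifold $W$.
The intersection form on $H_m(W;E)$, multiplied by $i$ if $m$ is odd, is hermitian.
Its signature $\sign(W;E)$ is additive under gluing along boundary components
(Novikov additivity). Split $E=E_+\oplus E_-$ into a positive and a negative
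subbundle. For a closed manifold $M$ one has (see \cite{At, Lu, Me})
\begin{equation}\label{index}
\sign(M;E)=\pm\Big\langle\sum_j2^j\ch_j(E_+-E_-)\cdot L(M),\,[M]\Big\rangle,
\end{equation}
where $L(M)$ is the Hirzebruch class and $\ch_j$ is the component of degree $2j$ of
the Chern character.

Let $X=\Sigma_1\times\dots\times\Sigma_m$, where $\Sigma_i$ has genus $h_i\geq 2$.
A hyperbolic structure on $\Sigma_i$ gives a representation of $\pi_1(\Sigma_i)$ in
$SU(1,1)$. The associated flat bundle splits as $\lambda_i\oplus\lambda_i^{-1}$
with $|\deg\lambda_i|=h_i-1$. Let $E$ be the exterior tensor product of these flat
bundles. It has rank $2^m$, its fibre has signature zero, and
$\ch(E_+-E_-)=2^m\prod_ic_1(\lambda_i)$. Thus for a closed manifold $M$ and a map
$f:M\to X$ the formula (\ref{index}) gives
\begin{equation}\label{degree}
|\sign(M;f^*E)|=4^m\,|\deg f|\prod_i(h_i-1)=2^m\,|\deg f|\,|\chi(X)| .
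\end{equation}
From now on we write $E$ for its pullbacks as well.

Let $(W,S,\psi)$ be a singular cycle with $S$ finite, and let $f:P\to X$ represent
$k[X]$. Here $\Cyl(\psi)$ is a disjoint union of cones, and we may assume that $f$
is constant on each of them. The group $\Omega_{2m-1}$ is finite; let $n$ be its
order. For every component of $\pr W$, fill its $n$ copies in the disjoint union
$nW$ by an oriented manifold, and extend $f$ over this filling by a constant. We
obtain a closed manifold $M=nW\cup W'$ with a map to $X$ of degree $nk$. Over $W'$
the bundle $E$ is trivial and its fibre has signature zero, so $\sign(W';E)=0$.
Additivity and (\ref{degree}) give
$$|\sign(W;E)|=2^m\,k\,|\chi(X)| .$$
The rank of the intersection form of $W$ is the rank of the map
$$H_m(W;E)\to H_m(W,\pr W;E)\approx H_m(P,S;E).$$
This map factors through $H_m(P;E)$, whose dimension is at most $2^mc(P)$. Hence
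$c(P)\geq k|\chi(X)|$.

Finally, the sequence $\MM_0(k[X])$ is subadditive, so $\MM_0(k[X])/k$ converges to
its infimum. The product of connected $n$-fold covers of the surfaces $\Sigma_i$
represents $n^m[X]$ and has a decomposition with $\prod_i(2n(h_i-1)+4)$ handles.
Letting $n\to\infty$, we see that the infimum is $|\chi(X)|$. \qed

\section{Further results and questions}

\subsection{Smooth bordism classes of dimension four}

For $x\in\Omega_4(X)$ let $\MM(x)$ be the least number of handles of a closed
smooth manifold representing $x$. Set $\pi=\pi_1(X)$. The {\it higher signatures}
of $x=[M,f]$ are the number $\sign M$ and the image of $f_*[M]$ in $H_4(\pi;\Q)$.

\begin{theo}\label{bordism}
Let $X$ be a finite connected complex. There is a number $a$ such that
$|\MM(x)-\MM(x')|\leq a$ whenever $x,x'\in\Omega_4(X)$ have the same higher
signatures.
\end{theo}

Two ingredients of the proof are used in the same context in \cite{MTW}. The first
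is the passage to cyclic branched covers of an open book. The second is the
following case of a theorem of Kreck (\cite{Kr}, Th.~C): {\it two closed connected
spin $4$-manifolds with fundamental group $G$, which define the same element of
$\Omega_4^{Spin}(BG)$, become diffeomorphic, preserving orientations, after
connected sums with copies of $S^2\times S^2$.} The additional step is to find an
open book in the relevant stable diffeomorphism class.

\begin{lemm}\label{books}
Let $M$ be a closed connected spin $4$-manifold which is zero in
$\Omega_4^{Spin}(B\pi_1(M))$. Then there are closed oriented $4$-manifolds $M_k$ of
signature zero, with maps $M_k\to M$ of degree $k$, such that the sequence
$\MM(M_k)$, $k\geq 1$, is bounded.
\end{lemm}

\begin{proof}
Write $\pi_1(M)=\langle u_1,\dots,u_r\mid w_1,\dots,w_q\rangle$. Let $Q$ be the
oriented $4$-manifold obtained from a ball by attaching $r+q$ one-handles, with
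corresponding free generators $u_i,v_j$ of $\pi_1(Q)$. Sliding the last $q$ handles
over the first $r$, we obtain an orientation preserving diffeomorphism $\phi$ of
$Q$, equal to the identity near a ball $D\subset\pr Q$, such that
$$\phi_*(u_i)=u_i,\qquad\phi_*(v_j)=v_jw_j .$$
The full twists of the $1$-handles act trivially on $\pi_1(Q)$ and transitively on
the spin structures of $Q$. So we may assume that $\phi$ preserves a spin
structure.

Choose distinct points $p_0,\dots,p_n\in\Int D$. Let $Z(n,k)$ be the $5$-manifold
obtained from the mapping torus of $\phi^k$ by attaching $2$-handles along the
circles $\{p_i\}\times S^1$, with the product framings. Set $O(n,k)=\pr Z(n,k)$.
Being a boundary, $O(n,k)$ has signature zero.

The invariant spin structure of $Q$ has two extensions to the mapping torus of
$\phi$, and one of them extends over all the $2$-handles. Thus $Z(n,1)$ is spin.
Its fundamental group is
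$$G=\langle u_i,v_j\mid v_j=v_jw_j\rangle=\pi_1(M)*F_q ,$$
where $F_q$ is free of rank $q$. Since $Z(n,1)$ is built of handles of index
$\leq 2$, we also have $\pi_1(O(n,1))=G$. So $O(n,1)$ is zero in
$\Omega_4^{Spin}(BG)$. The circles $\{p_i\}\times S^1$ with $i\geq 1$ are
null-homotopic in $O(0,1)$, and the surgeries on them give a spin manifold.
Therefore $O(n,1)\approx O(0,1)\,\#\,n(S^2\times S^2)$.

The manifold $M\,\#\,q(S^1\times S^3)$ also has fundamental group $G$ and is zero
in $\Omega_4^{Spin}(BG)$. By Kreck's theorem there are $n,n'$ such that
$$O(n,1)\approx M\,\#\,q(S^1\times S^3)\,\#\,n'(S^2\times S^2).$$
In particular $O(n,1)$ maps to $M$ with degree one. Fix this $n$, and set
$M_k=O(n,k)$.

Let $Y$ be the complement in $\pr Q$ of small open balls around the points $p_i$.
Then $M_k$ is the union of the mapping torus of $\phi^k|Y$ and $n+1$ copies of
$S^2\times B^2$. The $k$-fold cyclic covering of the mapping torus of $\phi|Y$
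extends, by the map $z\mapsto z^k$ of $B^2$, to a map $M_k\to M_1$ of degree $k$. A
mapping torus with fibre $Y$ has a decomposition with $2\MM(Y)$ handles, whatever
the monodromy. Each copy of $S^2\times B^2$ adds two handles. Thus
$\MM(M_k)\leq 2\MM(Y)+2(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bordism}]
Let $\mathcal A\subset\Omega_4(X)$ be the subgroup of the classes with vanishing
higher signatures. Since $\MM$ is subadditive and $\MM(-x)=\MM(x)$, it suffices to
bound $\MM$ on $\mathcal A$. The fundamental class and the signature give an
isomorphism $\Omega_4(X)\approx H_4(X)\oplus\Z$. In particular $\mathcal A$ is
finitely generated.

Let $x\in\mathcal A$. Spin bordism and oriented bordism agree after tensoring with
$\Q$. Hence some multiple $nx$, $n\geq 1$, is represented by a map $f:M\to X$ of a
spin manifold which is zero in $\Omega_4^{Spin}(B\pi)$. After spin surgeries over
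$X$ on spheres of dimensions $0$ and $1$, the manifold $M$ is connected and $f$
induces an isomorphism of fundamental groups. Apply Lemma \ref{books}. The
composition $M_k\to M\to X$ has fundamental class $kf_*[M]$ and signature zero, so
it represents $knx$. Thus $\MM$ is bounded on the cyclic group generated by $nx$.

Applying this to a finite set of generators of $\mathcal A$, we find that $\MM$ is
bounded on a subgroup of finite index. By subadditivity it is bounded on each of
the finitely many cosets.
\end{proof}

\subsection{Isolated singularities}

For products of surfaces the point (3) of the Main Theorem shows that isolated
singular points do not change the growth rate of the complexity. We do not know
whether this is a general fact.

\medskip
{\bf Problem.} Let $\alpha\in H_4(X)$. Is $\lim_{k\to\infty}\MM_0(k\alpha)/k$
always equal to the corresponding limit for closed smooth manifolds?

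\begin{thebibliography}{MTW}

\bibitem[At]{At} M.~F.~Atiyah, \emph{The signature of fibre-bundles}, in: Global
Analysis (Papers in Honor of K.~Kodaira), Univ. of Tokyo Press, 1969, 73--84.

\bibitem[Co]{Co} M.~M.~Cohen, \emph{Simplicial structures and transverse
cellularity}, Ann. of Math. \textbf{85} (1967), 218--245.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Positive curvature, macroscopic dimension,
spectral gaps and higher signatures}, in: Functional Analysis on the Eve of the
21st Century, Vol.~II, Progr. Math. \textbf{132}, Birkh\"auser, 1996, 1--213.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press,
2002.

\bibitem[Kr]{Kr} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149}
(1999), 707--754.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Novikov's higher signature and families of
elliptic operators}, J. Differential Geom. \textbf{7} (1972), 229--256.

\bibitem[MTW]{MTW} F.~Manin, B.~Tshishiku, S.~Weinberger, \emph{Morse complexity of
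homology classes}, arXiv:2607.20259 (2026).

\bibitem[Me]{Me} W.~Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und
Faserb\"undeln}, Bonner Math. Schriften \textbf{53} (1972).

\bibitem[Qu]{Qu} F.~Quinn, \emph{Open book decompositions, and the bordism of
automorphisms}, Topology \textbf{18} (1979), 55--73.

\bibitem[St]{St} J.~R.~Stallings, \emph{A topological proof of Grushko's theorem on
free products}, Math. Z. \textbf{90} (1965), 1--8.

\bibitem[W1]{W1} C.~T.~C.~Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Math.
Surveys and Monographs \textbf{69}, Amer. Math. Soc., 1999.

\bibitem[W2]{W2} C.~T.~C.~Wall, \emph{Classification problems in differential
topology IV. Thickenings}, Topology \textbf{5} (1966), 73--94.

\end{thebibliography}

\end{document}
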